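\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Multifold Perfect Codes in the Johnson Scheme\\ Have Large Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code in the Johnson scheme $J(n,w)$ is $\lambda$-fold $e$-perfect if every ball of radius $e$ contains exactly $\lambda$ codewords. Delsarte's conjecture, now a theorem, says that $\lambda\ge2$ for all nontrivial parameters. We prove that $\lambda\ge\exp((\log n)^{c/\log\log\log n})$ for large $n$, uniformly for all radii $e\ge1$. Thus each $\lambda$ occurs for only finitely many nontrivial parameters. For each fixed $e\ge3$ and large $n$, we show that the Lloyd polynomial has at most one integral zero, which gives $\lambda\gg_e(w(n-w))^{e-1}$.
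\end{abstract}

\section{Introduction}

The balls around the words of a perfect code cover the space exactly once. If they cover it exactly $\lambda$ times, the code is called multifold perfect, or a perfect multiple covering. Such codes have been studied mainly in the Hamming scheme; see \cite[Section~14.2]{CHLL} and \cite{KP,Kro}. There, unions of cosets of Hamming codes give infinitely many examples for each $\lambda$. We show that the Johnson scheme behaves differently.

The vertices of $J(n,w)$ are the $w$-subsets of an $n$-set, and the distance between $X$ and $Y$ is $|X\setminus Y|$. Taking complements if necessary, we write
\[
n=2w+\delta,\qquad z=n-w,\qquad \delta\ge0 .
\]
A ball of radius $e$ has $\Phi_e=\sum_{i\le e}\binom wi\binom zi$ vertices. A \emph{code} is a nonempty multiset of vertices. It is \emph{$\lambda$-fold $e$-perfect} if every ball of radius $e$ contains exactly $\lambda$ codewords, counted with multiplicity. We call $\lambda$ its \emph{index}. The whole space has index $\Phi_e$.

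Every index occurs when $e=0$, when $e\ge w$, and when $n=2w=4e+2$; in the last case one takes $\lambda$ complementary pairs. All other triples $(n,w,e)$ are called \emph{nontrivial}. Delsarte \cite{Del} conjectured that index $1$ never occurs for a nontrivial triple. Etzion, Zhang and Zhong reduced this to seven radii, and Zhang and Zhong \cite{ZZ} excluded those; the revised paper \cite{EZZ} contains the whole proof. Wang, Li and Shi \cite{WLS} then extended the classification to diameter-perfect codes. We replace the bound $\lambda\ge2$ by one that exceeds every power of $\log n$.

\begin{theorem}[Main theorem]\label{thm:main}
There are effective absolute constants $c,C,n_0>0$ with the following property. If $(n,w,e)$ is nontrivial, $n\ge n_0$, and $J(n,w)$ contains a $\lambda$-fold $e$-perfect code, then
\[
\lambda\ge\exp\bigl((\log n)^{c/\log\log\log n}\bigr).
\]
If moreover $e\ge C(\log\log\log n)^2$, then $\lambda>n^{1/5}$. In particular, each index occurs for only finitely many nontrivial triples, radius $1$ included.
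\end{theorem}

For a fixed radius $e\ge3$ much more is true.

\begin{theorem}\label{thm:fixed}
For every $e\ge3$ there is $n_1(e)$ such that, for $n\ge n_1(e)$ and $e<w\le n/2$, the Lloyd polynomial \eqref{eq:Lloyd} has at most one zero in $\{0,\dots,w-1\}$. Consequently every $\lambda$-fold $e$-perfect code in $J(n,w)$ satisfies
\[
\lambda\ge\frac{\Phi_e}{\Phi_1}\ge\frac{(wz)^{e-1}}{2e^{2e}} .
\]
\end{theorem}

Lloyd's theorem requires $e$ such zeros for a perfect code. The bound of one zero is best possible, since $1$ is a zero whenever $w-1=e(\delta+2)$. In the Hamming scheme, Bannai \cite{Ban} used the zeros of Lloyd polynomials to prove finiteness for perfect codes of each radius $e\ge3$.

The constant $n_1(e)$ is ineffective, and for $\lambda=1$ our results do not replace the treatment of small $n$ in \cite{EZZ,ZZ}. One would like $\lambda\ge n^c$ for all radii. For $e=1,2$, and uniformly for very slowly growing $e$, we obtain this only under the $abc$ conjecture (Section~\ref{sec:abc}).

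The proof of Theorem~\ref{thm:main} uses prime-power localization and sums of reciprocal exponents. These ideas are due to Gordon \cite{Gor} and were developed in \cite{EZZ,ZZ}. In the last two papers, embedded Steiner systems supply a small prime divisor of $\Phi_e$, which bounds the exponents through linear forms in two logarithms. For general $\lambda$ those systems are absent, and any small prime may be absorbed by $\lambda$. We use instead an estimate involving all the localized primes at once, Proposition~\ref{prop:dioph}.

Section~\ref{sec:known} states the results that we quote. Section~\ref{sec:prep} shows that a small index forces all Lloyd zeros to be integral. Section~\ref{sec:dioph} proves the Diophantine estimate. Theorems~\ref{thm:main} and~\ref{thm:fixed} are proved in Sections~\ref{sec:small} and~\ref{sec:fixed}.

\section{Known results and tools}\label{sec:known}

Logarithms are natural, and the letter $e$ always denotes the radius. For a positive rational $x=a/b$ in lowest terms, put $\hgt(x)=\log\max\{a,b\}$. Implied constants are absolute in Sections~\ref{sec:prep}--\ref{sec:small}, except under the $abc$ conjecture.

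\subsection{Previous results on the Johnson scheme}

Let $A_i$ be the distance-$i$ matrix of $J(n,w)$. The intersection numbers are $b_i=(w-i)(z-i)$, $c_i=i^2$ and $a_i=i(n-2i)$. Put $y(h)=h(\delta+h+1)$.

\begin{proposition}[Section~4.2 of \cite{Del}]\label{prop:eig}
The real functions on $J(n,w)$ form an orthogonal sum $U_0\oplus\dots\oplus U_w$, where $U_w$ consists of the constants and $A_i$ acts on $U_h$ as the scalar
\[
\sum_{t=0}^i(-1)^{i-t}\binom{w-t}{i-t}\binom ht\binom{\delta+h+t}t .
\]
In particular $A_1$ acts as $y(h)-w$. A code whose multiplicity function is orthogonal to $U_{w-1},\dots,U_{w-t}$ is a $t$-design.
\end{proposition}

Let $1\le e<w$. Summing over $i\le e$, we see that $A_0+\dots+A_e$ acts on $U_h$ as the \emph{Lloyd polynomial}
\begin{equation}\label{eq:Lloyd}
\Psi(h)=\sum_{t=0}^e(-1)^{e-t}\binom{w-1-t}{e-t}\frac1{t!^2}\prod_{i=0}^{t-1}\bigl(y(h)-y(i)\bigr).
\end{equation}
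It has degree $e$ in $y(h)$ and leading coefficient $1/e!^2$. Also $\Psi(w)=\Phi_e$ and $\Psi(0)=(-1)^e\binom{w-1}e\ne0$. The quotient
\begin{equation}\label{eq:hyper}
\frac{\Psi(h)}{\Psi(0)}=\sum_{t=0}^e(-1)^t\binom et\binom ht\prod_{i=1}^t\frac{\delta+h+i}{w-i}
\end{equation}
is the dual Hahn polynomial with parameters $(0,\delta,w-1)$.

\begin{proposition}[Section~9.6 of \cite{KLS}]\label{prop:diff}
For $1\le h\le w-1$,
\[
B(h)\Psi(h+1)+D(h)\Psi(h-1)=G(h)\Psi(h),
\]
where $G=B+D-e$ and
\[
B(h)=\frac{(h+1)(h+\delta+1)(w-1-h)}{(2h+\delta+1)(2h+\delta+2)},\qquad
D(h)=\frac{h(h+\delta)(h+z)}{(2h+\delta)(2h+\delta+1)} .
\]
\end{proposition}

\subsection{Tools from number theory}

By Kummer's theorem, $v_p\binom{a+b}a$ is the number of carries in the base-$p$ addition of $a$ and $b$. We also use the estimates $\log\lcm(1,\dots,\lfloor x\rfloor)<1.04x$ and $\sum_{p\le x}1/p=\log\log x+O(1)$; see \cite{RS}. The next result refines work of Loxton and Bernstein.

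\begin{proposition}[Stewart \cite{Ste}]\label{prop:Stewart}
For $N$ beyond an effective bound, the interval $[N,N+\sqrt N]$ contains at most $\exp\bigl(30\sqrt{\log\log N\log\log\log N}\bigr)$ perfect powers.
\end{proposition}

\begin{proposition}[Schur \cite{Sch}]\label{prop:Schur}
The Laguerre polynomial $\sum_{t=0}^e\binom et(-x)^t/t!$ has Galois group $S_e$ over $\Q$.
\end{proposition}

Its zeros are simple and positive.

\begin{proposition}[Schmidt's subspace theorem; Chapter~7 of \cite{BG}]\label{prop:subspace}
Let $F_1,\dots,F_N$ be linearly independent linear forms in $N$ variables with algebraic coefficients, and let $\eta>0$. The nonzero vectors $\mathbf v\in\Z^N$ with $\prod_j|F_j(\mathbf v)|\le\|\mathbf v\|^{-\eta}$ lie in finitely many proper subspaces of $\Q^N$.
\end{proposition}

\begin{proposition}[Siegel's theorem; Chapter~7 of \cite{BG}]\label{prop:Siegel}
A geometrically irreducible affine curve over $\Q$ with at least three places at infinity has only finitely many integral points.
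\end{proposition}

\section{Preparations}\label{sec:prep}

Throughout this section $1\le e<w$. An \emph{integral zero} is a zero of $\Psi$ in $\{0,\dots,w-1\}$. Denote these zeros by $1\le h_1<\dots<h_r$, so that $r\le e$. If $r\ge1$, put $d=h_r+1$. The first lemma is Delsarte's external distance bound, written for multisets.

\begin{lemma}\label{lem:cover}
A $\lambda$-fold $e$-perfect code $\cC$ satisfies $|\cC|\Phi_e=\lambda\binom nw$ and $\lambda\ge\Phi_e/\Phi_r$. If $r\ge1$, it is a $(w-d)$-design.
\end{lemma}

\begin{proof}
The first identity is a double count. The multiplicity function $f$ satisfies $(A_0+\dots+A_e)f=\lambda$, so it lies in $U_w\oplus U_{h_1}\oplus\dots\oplus U_{h_r}$. This gives the design property. It also shows that $\prod_{i=1}^r(A_1+w-y(h_i))f$ is a positive constant. Hence every vertex is within distance $r$ of a codeword, and $|\cC|\Phi_r\ge\binom nw$.
\end{proof}

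\begin{lemma}\label{lem:largest}
Every integral zero $h$ satisfies $y(h)\le w+2en$ and $h\le\sqrt{5ew}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:eig}, $\Psi(h)$ is the $e$th distance polynomial of $J(n-2,w-1)$ evaluated at $y(h)-w+1$. The zeros of that polynomial are the eigenvalues of the leading $e\times e$ block of its tridiagonal intersection matrix. After symmetrization, this block has diagonal entries $i(n-2-2i)\le en$ and off-diagonal entries $(i+1)\sqrt{(w-1-i)(z-1-i)}\le en/2$. So $y(h)-w+1\le2en$. It follows that $h^2+h\delta\le5ew+2e\delta$. Thus $h^2\le5ew$ if $h\ge2e$, and otherwise $h^2<4e^2<5ew$.
\end{proof}

The next lemma exploits the spacing of the zeros, as Best \cite{Best} did in the Hamming scheme.

\begin{lemma}[Distinct gaps]\label{lem:gaps}
No two integral zeros are consecutive integers. If $(n,w,e)$ is nontrivial, then $r\le e/2+O((ew)^{1/4})$.
\end{lemma}

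\begin{proof}
Two consecutive zeros would give $\Psi(0)=0$ by Proposition~\ref{prop:diff}.

Call $(a,a')$ a \emph{gap} if $a<a'$ are integral zeros with no real zero of $\Psi$ between them. Since $\Psi$ has at most $e$ positive zeros, there are at least $(r-1)-(e-r)$ gaps. We show that each length $a'-a$ occurs $O(1)$ times.

The rational function $G$ is not identically zero. Indeed, for $\delta=0$ it is the nonzero constant $(w-1)/2-e$, and for $\delta>0$ it has a pole at $-\delta/2$. A gap of length $2$ requires $G(a+1)=0$, so there are $O(1)$ of these.

Now put
\[
\kappa(h)=\frac{B(h)D(h+1)}{G(h)G(h+1)} .
\]
As $h\to\infty$, we have $B\sim-h/4$, $D\sim h/4$ and $G=O(1)$. So $\kappa$ is a nonconstant rational function of bounded degree. Removing $O(1)$ points splits the real line into intervals on which $\kappa$ is strictly monotone, and only $O(1)$ gaps contain a removed point.

On a gap of length at least $3$, the values $\Psi(a+1),\dots,\Psi(a'-1)$ have the same sign. By Proposition~\ref{prop:diff}, $G$ is positive at these integers, and the tridiagonal matrix with zero diagonal and off-diagonal entries $B(h)/G(h)$, $D(h)/G(h)$ has a positive eigenvector with eigenvalue $1$. Its symmetrization has off-diagonal entries $\sqrt{\kappa(a+1)},\dots,\sqrt{\kappa(a'-2)}$ and spectral radius $1$. By Perron--Frobenius, the spectral radius is strictly increasing in these entries. Hence two gaps of equal length cannot lie in the same interval of monotonicity.

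The gaps have total length less than $h_r$, so their number is $O(\sqrt{h_r})$. Now apply Lemma~\ref{lem:largest}.
\end{proof}

\begin{proposition}\label{prop:full}
Let $(n,w,e)$ be nontrivial with $n$ large, and suppose that a $\lambda$-fold $e$-perfect code exists with $\lambda\le n^{1/5}$. Then $r=e$, $e\ll w^{1/3}$, $d\le w/2$ and $z+d\le2w$. Moreover,
\begin{equation}\label{eq:factor}
e!^2\,\Phi_e=\prod_{i=1}^e(w-h_i)(z+h_i+1).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gaps}, there is $C_0$ such that $e>C_0w^{1/3}$ implies $r\le0.55e$. Put
\[
k_i=\binom wi\binom zi,\qquad \rho_i=\frac{k_i}{k_{i-1}}=\frac{(w-i+1)(z-i+1)}{i^2}\qquad(i\le w).
\]
The ratios $\rho_i$ decrease, so $\Phi_i\ge\rho_i\Phi_{i-1}$.

Suppose first that $e>\max\{C_0w^{1/3},\log^2n\}$, and let $i=\lceil2e/3\rceil$. If $\rho_i\ge1.1$, then Lemma~\ref{lem:cover} gives $\lambda\ge\Phi_i/\Phi_r\ge1.1^{e/10}>n$. If $\rho_i<1.1$, then $\rho_j\le\rho_i(i/j)^2\le3/4$ for $j\ge5e/6$. Hence
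\[
0<\Phi':=\sum_{j>e}k_j\le3k_e\le4(3/4)^{e/6}\Phi_e .
\]
Since $(|\cC|-\lambda)\Phi_e=\lambda\Phi'$, we get $\lambda\ge\Phi_e/\Phi'>n$. Both cases are impossible.

So $e\le\log^2n$ or $\log^2n<e\le C_0w^{1/3}$. In either range $\rho_e>n^{1/5}$. As $r<e$ would give $\lambda\ge\Phi_e/\Phi_{e-1}\ge\rho_e$, we have $r=e$, and therefore $e\le C_0w^{1/3}$.

Now $e!^2\Psi(h)=\prod_i(y(h)-y(h_i))$. Taking $h=w$ gives \eqref{eq:factor}, and taking $h=0$ gives
\begin{equation}\label{eq:product}
\prod_{i=1}^eh_i(\delta+h_i+1)=e!\,(w-1)\cdots(w-e).
\end{equation}
For $e=1$, this yields $\delta+d\le w-1$. For $e\ge2$, we have $h_i\ge2i-1$ by Lemma~\ref{lem:gaps}, so $\delta^e\le(2/3)^{e-1}w^e$ and $\delta<0.82w$. In both cases $w>n/3$ is large, and $d\ll w^{2/3}$ by Lemma~\ref{lem:largest}. The remaining inequalities follow.
\end{proof}

\section{Prime powers near a common value}\label{sec:dioph}

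In this section $Z$ is a sufficiently large real number, and
\[
\Theta=\exp\bigl((\log Z)^{2/3}\bigr).
\]
If $p_i^{s_i}$ is very close to $\exp Z$ for each $i$, then every product of powers of the $p_i$ is close to a rational power of $\exp Z$. We show that no other number of small height can be close to such a power.

\begin{proposition}\label{prop:dioph}
Let $p_1,\dots,p_k$ be distinct primes, and let $s_1,\dots,s_k$ be positive integers with $\gcd(s_i,s_j)\le2$ for $i\ne j$. Put $Q=\lcm(s_1,\dots,s_k)$, and assume that
\[
\log Q\le\Theta,\qquad |s_i\log p_i-Z|\le\exp(-2Z/5)\quad(1\le i\le k).
\]
Let $\xi$ be a positive rational whose numerator and denominator are coprime to $p_1\cdots p_k$. If
\[
|\log\xi-\tau Z|\le\exp(-Z/\Theta)
\]
for some nonzero $\tau\in Q^{-1}\Z$, then $\hgt(\xi)\ge Z^{c_1/\log\log Z}$, where $c_1>0$ is absolute.
\end{proposition}

\subsection{Two lemmas}

The first lemma adapts Laurent's interpolation determinants and the zero estimate of \cite{LMN}. The extra variable $Y$ allows the approximation to $\xi$ to be much less accurate than those to the $p_i$. This is needed for radius $1$.

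\begin{lemma}[Auxiliary curve]\label{lem:curve}
Let $K,J,\Lambda$ be positive integers with $\Lambda\ge8$ and $J\Lambda\le\Theta^3$, and let $\alpha,\beta$ be real. Let $\Sigma$ be a finite set of triples $(X,Y,x)\in\Z\times\Z\times\Q_{>0}$ with distinct third coordinates, each satisfying
\begin{itemize}
\item[(a)] $(K+J)\log(2+|X|+|Y|)\le Z/200$ and $\Lambda\hgt(x)\le Z/200$;
\item[(b)] $|\log x-\alpha X-\beta Y|\le\exp(-Z/3)$;
\item[(c)] $|\alpha X|\le\frac K{50}\exp\bigl(-\frac{3Z}{K\Lambda}\bigr)$ and $|\beta Y|\le\exp(-Z/J)$.
\end{itemize}
Then all the pairs $(X,Y)$ are zeros of a nonzero polynomial $\Delta$ with $\deg_X\Delta\le K\Lambda$ and $\deg_Y\Delta\le(J-1)\Lambda$.
\end{lemma}

\begin{proof}
If $|\Sigma|<\Lambda$, a product of linear factors in $X$ suffices. Otherwise let $\Sigma'$ consist of all $(X+X',Y+Y',xx')$ formed from two triples of $\Sigma$. We claim that the $N=KJ\Lambda\le Z^2$ functions
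\[
X^aY^bx^\ell\qquad(0\le a<K,\ 0\le b<J,\ 0\le\ell<\Lambda)
\]
are linearly dependent on $\Sigma'$. Let $M$ be the matrix of their values at any $N$ points of $\Sigma'$. By (a), $|X^aY^b|$ and the numerator and denominator of $x^\ell$ are at most $\exp(Z/100)$. Clearing denominators at each point shows that $\det M=0$ or $|\det M|\ge\exp(-NZ/100)$.

Put $m=\lceil K\Lambda/8\rceil$. By (c), on $\Sigma'$ we have
\[
|\ell\alpha X|\le\frac m3\exp\Bigl(-\frac{3Z}{8m}\Bigr),\qquad
|\ell\beta Y|\le\exp\Bigl(-\frac Z{2J}\Bigr)<\frac12 .
\]
Since $m!\ge(m/3)^m$, the first $m$ Taylor terms of $\exp(\ell\alpha X)$ and the first $J$ Taylor terms of $\exp(\ell\beta Y)$ have errors at most $2\exp(-3Z/8)$. By (b), each of our functions is therefore within $\exp(-Z/4)$ on $\Sigma'$ of a polynomial of degree less than $K+m-1$ in $X$ and less than $2J$ in $Y$. These polynomials span a space of dimension at most $2J(K+m-1)\le N/2$. So at least half of the singular values of $M$ are at most $N\exp(-Z/4)$, and all are at most $N\exp(Z/50)$. Thus
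\[
|\det M|\le N^N\exp\Bigl(\frac{NZ}{100}-\frac{NZ}8\Bigr)<\exp\Bigl(-\frac{NZ}{100}\Bigr),
\]
which forces $\det M=0$ and proves the claim.

Write a dependence as $\sum_{\ell\in I}P_\ell(X,Y)x^\ell=0$ on $\Sigma'$, where every $P_\ell$ is a nonzero polynomial. Choose $|I|$ triples $(X_i,Y_i,x_i)\in\Sigma$ and set
\[
\Delta(X,Y)=\det\bigl(P_\ell(X+X_i,Y+Y_i)\,x_i^\ell\bigr)_{i,\ell}.
\]
For $(X,Y,x)\in\Sigma$, the vector $(x^\ell)_{\ell\in I}$ is in the kernel of this matrix, so $\Delta(X,Y)=0$. In lexicographic order, the coefficient in $\Delta$ of the product of the leading monomials of the $P_\ell$ is a nonzero multiple of $\det(x_i^\ell)$. This is nonzero by Descartes' rule of signs. The degree bounds are clear.
\end{proof}

\begin{lemma}[Many monomials]\label{lem:many}
Fix $0<\varepsilon<1$. Let $q=\log\lcm(s_1,\dots,s_k)$ be large in terms of $\varepsilon$, and let $20\le t\le\varepsilon q/\log q$. Then at least $\varepsilon^{-t/5}$ vectors $\mathbf a\in\Z_{\ge0}^k$ satisfy $\sum_ia_i/s_i\le t/q$.
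\end{lemma}

\begin{proof}
Let $I=\{i:s_i>q/4\}$ and $\nu=|I|$. The other $s_i$ have least common multiple at most $\exp(0.26q)$, so $\prod_{i\in I}s_i\ge\exp(0.7q)$. We use vectors supported on $I$.

If $\nu\ge0.3q/\log q$, take the $0$--$1$ vectors with $u=\lfloor t/4\rfloor$ ones. Their number is $\binom\nu u\ge(\nu/u)^u\ge\varepsilon^{-t/5}$. Otherwise take all vectors with $a_i\le ts_i/(q\nu)$. Their number is at least $\exp(0.7q)q^{-2\nu}\ge\exp(0.1q)\ge\varepsilon^{-t/5}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dioph}}

Put
\[
\varepsilon=\exp(-2\cdot10^8),\qquad t=\frac{\varepsilon\log Z}{3\log\log Z},\qquad A=\varepsilon^{-t/5}=\exp(4\cdot10^7t).
\]
Then $A=Z^{o(1)}$, while $A$ exceeds every fixed power of $\Theta$. Suppose for contradiction that $\hgt(\xi)\le A^{1/10}$.

\medskip\noindent\emph{The points.}
Let $q=\log Q$, $H=t/q$, and $m=Q\tau\in\Z\setminus\{0\}$. From $Z/Q\le|\tau|Z\le\hgt(\xi)+1$ we get $q\ge\frac12\log Z$. So Lemma~\ref{lem:many} applies, and $1/\Theta\le H\le\varepsilon$. Also $\xi\ne1$, because $Z/Q>\exp(-Z/\Theta)$. Hence $\xi,p_1,\dots,p_k$ are multiplicatively independent.

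The vectors of Lemma~\ref{lem:many} have distinct sums $\sum a_i/s_i$. Indeed, if $\mathbf a,\mathbf a'$ have equal sums, the gcd condition gives $s_i\mid2(a_i-a_i')$, while $a_i,a_i'<s_i/2$. By the pigeonhole principle, a set $\mathcal A$ of at least $A^{1/2}$ of these vectors has its sums in an interval of length $A^{-1/2}$. Fix $\mathbf a^*\in\mathcal A$ and let $W=\lfloor ZA^{-1/4}\rfloor$. For $\mathbf a\in\mathcal A$ and $0\le j<W$, define
\[
Y=Q\sum_i\frac{a_i-a_i^*}{s_i},\qquad X=jm+Y,\qquad x=\xi^j\prod_ip_i^{a_i-a_i^*}.
\]
These triples form a set $\Sigma$ with distinct third coordinates. Put $\alpha=(\log\xi)/m$ and $\beta=Z/Q-\alpha$. Then $\alpha X+\beta Y=j\log\xi+ZY/Q$, $|\beta|\le\exp(-Z/\Theta)$ and $|\alpha|\le2Z/Q$. The hypotheses give
\begin{gather*}
|Y|\le QA^{-1/2},\qquad |X|\le2Q,\qquad \hgt(x)\le W\hgt(\xi)+H(Z+1)\le2HZ,\\
|\log x-\alpha X-\beta Y|\le\exp(-2Z/5),\\
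|\alpha X|\le W\hgt(\xi)+2ZA^{-1/2}\le ZA^{-1/8},\qquad |\beta Y|\le\exp\bigl(-Z/(2\Theta)\bigr).
\end{gather*}

\medskip\noindent\emph{The curve.}
Choose
\[
K=\Bigl\lfloor\frac Z{1000q}\Bigr\rfloor,\qquad J=\lceil2\Theta\rceil,\qquad \Lambda=\Bigl\lfloor\frac1{1000H}\Bigr\rfloor .
\]
Then $3Z/(K\Lambda)\le4\cdot10^6t=\frac1{10}\log A$, so
\[
\frac K{50}\exp\Bigl(-\frac{3Z}{K\Lambda}\Bigr)\ge\frac{ZA^{-1/10}}{10^5\Theta}\ge ZA^{-1/8}.
\]
The other conditions of Lemma~\ref{lem:curve} follow directly from the bounds above. We obtain $\Delta\ne0$ vanishing at all the pairs $(X,Y)$, with $\deg_X\Delta\le Z$ and $\deg_Y\Delta\le\Theta^3$.

\medskip\noindent\emph{Each $X$ occurs at most $8J$ times.}
Fix $(X,Y_0,x_0)\in\Sigma$. The triples $(X,Y,x)\in\Sigma$ with this first coordinate have distinct $Y$. Apply Lemma~\ref{lem:curve} to the triples $(Y-Y_0,0,x/x_0)$, with $(\alpha,\beta)$ replaced by $(\beta,0)$ and $(K,J,\Lambda)$ replaced by $(J,1,8)$. Conditions (a) and (b) follow from the bounds above, and (c) holds since
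\[
|\beta(Y-Y_0)|\le2\exp(-Z/J)\le\frac J{50}\exp\Bigl(-\frac{3Z}{8J}\Bigr).
\]
So the numbers $Y-Y_0$ are zeros of a nonzero polynomial of degree at most $8J$.

\medskip\noindent\emph{The contradiction.}
Write $\Delta=\Delta_1(X)\Delta_2(Y)\Delta_0(X,Y)$, where each irreducible factor of $\Delta_0$ involves both variables. There are at most $\Theta^3$ such factors. For two of them, $F$ and $F'$, at most one integer $i$ makes $F(X+im,Y)$ proportional to $F'$; otherwise $F$ would be invariant under a nonzero translation of $X$. Hence $\Delta_0(X,Y)$ and $\Delta_0(X+im,Y)$ are coprime for some $1\le i\le\Theta^6+1$. Their resultant $R(X)$ with respect to $Y$ is nonzero and has degree at most $2Z\Theta^3$. If $\Delta_0$ is constant, take $R=1$.

Consider the pairs $(\mathbf a,j)$ with $\Delta_2(Y)\ne0$ and $j<W-i$. Their number is at least
\[
(A^{1/2}-\Theta^3)(W-\Theta^6-1)\ge\tfrac12ZA^{1/4}.
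\]
For each of them, $\Delta$ vanishes at both $(X,Y)$ and $(X+im,Y)$. So $X$ is a zero of $\Delta_1(X)\Delta_1(X+im)R(X)$, a nonzero polynomial of degree at most $4Z\Theta^3$. Therefore $\frac12ZA^{1/4}\le32JZ\Theta^3$, which is false. We conclude that $\hgt(\xi)>A^{1/10}$. \qed

\section{Exclusion of small indices}\label{sec:small}

We now prove Theorem~\ref{thm:main}. Let $(n,w,e)$ be nontrivial with $n$ large, and suppose that a $\lambda$-fold $e$-perfect code exists. We may assume $\lambda\le n^{1/5}$, so that Proposition~\ref{prop:full} applies. Put
\[
Z=\log z=\log n+O(1),\qquad L_i=w-h_i\quad(1\le i\le e).
\]

\subsection{Localized primes}

For $\lambda=1$, the next lemma is the localization of \cite[Section~4]{EZZ}.

\begin{lemma}\label{lem:local}
If $p$ is a prime with $v_p(\Phi_e)>v_p(\lambda)$, then $v_p(\Phi_e)=v_p(\lambda)+1$, and $z<p^{s_p}\le z+d$ for some integer $s_p$.
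\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}, for $d\le m\le w$ every $(w-m)$-set lies in exactly $\frac\lambda{\Phi_e}\binom{z+m}m$ codewords. So adding $m$ to $z$ in base $p$ produces at least $v_p(\Phi_e)-v_p(\lambda)$ carries.

Let $P\ge1$ be the largest power of $p$ not exceeding $w$, and let $m_0=P\lfloor w/P\rfloor$. Then $d\le w/2<m_0\le w$. Choose $0\le u<pP$ with $pP\mid z+u+1$. If $d\le u\le w$, adding $u$ to $z$ produces no carry. If $u>w$, adding $m_0$ produces no carry. Hence $u<d$. The multiple $z+u+1\le2w$ of $pP>w$ must equal $pP$. Finally $z<pP$, so adding $m_0$ produces at most one carry.
\end{proof}

Let $\cP$ be the set of primes that divide $L_1\cdots L_e$ but not $e!\,\lambda$. By \eqref{eq:factor} and Lemma~\ref{lem:local}, each $p\in\cP$ divides exactly one $L_i$, and does so to the first power. Its exponent satisfies $2\le s_p\le2Z$, since $p\le L_i<z$. Write
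\[
L_i=\lambda_i\prod_{p\in\cP_i}p,\qquad T_i=\sum_{p\in\cP_i}\frac1{s_p},
\]
where $\cP_1,\dots,\cP_e$ partition $\cP$. The $\lambda_i$ are composed of primes $p\mid e!\,\lambda$. For those primes, \eqref{eq:factor} and Lemma~\ref{lem:local} give $v_p(\lambda_1\cdots\lambda_e)\le v_p(e!^2\lambda)+1$. Since $\prod_{p\le e}p\le4^e$,
\begin{equation}\label{eq:cofactor}
\lambda_1\cdots\lambda_e\le4^ee!^2\lambda^2 .
\end{equation}
From $0<s_p\log p-Z\le d/z$ and $L_i<z$ we also obtain
\begin{equation}\label{eq:mass}
T_i<1,\qquad \log\lambda_i=\log L_i-T_iZ+O(d/z).
\end{equation}

\begin{lemma}\label{lem:radius}
We have $e\ll(\log\log Z)^2$, $d\le z^{1/2+o(1)}$, and $T_i>0.59$ for every $i$. Distinct $p,p'\in\cP$ satisfy $\gcd(s_p,s_{p'})\le2$. Moreover, $|\cP|\log(2Z)\le\Theta$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:mass} over $i$. Using \eqref{eq:cofactor}, $\log L_i=Z+O(1)$, $\log e\le Z/3+O(1)$ and $\log\lambda\le Z/5+O(1)$, we get $\sum_iT_i\ge e/4-1/2$.

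By Lemma~\ref{lem:largest}, $(z,z+d]$ is covered by $O(\sqrt e)$ intervals of length $\sqrt z$. Two distinct $g$th powers exceeding $z$, with $g\ge2$, differ by more than $gz^{1-1/g}$. So the exponents of the localized powers within one interval are pairwise coprime. Their reciprocal sum is then at most $\sum_{p\le2Z}1/p\ll\log\log Z$. Thus $e\ll\sqrt e\log\log Z$, which bounds $e$ and hence $d$.

Now $d<3z^{2/3}$ gives the gcd condition. By \eqref{eq:cofactor}, $\log\lambda_i\le(2/5+o(1))Z$, so $T_i>0.59$. The last assertion follows by applying Proposition~\ref{prop:Stewart} to the $O(\sqrt e)$ intervals.
\end{proof}

This proves the second assertion of Theorem~\ref{thm:main}. It also shows that $\cP$ satisfies the hypotheses of Proposition~\ref{prop:dioph}, with $Q=\lcm\{s_p:p\in\cP\}$. It remains to find $\xi$ and $\tau$.

\subsection{Radii at least two}

Take $\xi=\lambda_1/\lambda_2$ and $\tau=T_2-T_1$. Since $L_1/L_2=1+O(d/z)$, equation \eqref{eq:mass} gives
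\[
|\log\xi-\tau Z|\le z^{-1/2+o(1)}\le\exp(-Z/\Theta).
\]
As $1/2<T_1<1$, some $p\in\cP_1$ has $s_p\ge3$. This exponent has a divisor that is $4$ or an odd prime. By Lemma~\ref{lem:radius}, no other exponent has that divisor, so it divides the reduced denominator of $\tau$. In particular $\tau\ne0$.

\subsection{Radius one}

Take $\xi=\lambda_1$ and $\tau=1-T_1>0$. Here \eqref{eq:product} is equivalent to
\[
dL_1=(d-1)z+1 .
\]
Since $d\ll\sqrt z$, equation \eqref{eq:mass} gives $|\log\xi-\tau Z|\ll1/d$.

We bound $d$ from below by the divisibility argument of \cite[Section~6]{ZZ}. For $p\in\cP$, write $p^{s_p}=z+j_p$ with $1\le j_p\le d$. The last identity shows that $p\mid(d-1)j_p-1$. At most one prime has $j_p=1$, and it contributes at most $1/2$ to $T_1>0.59$. So some prime has $j_p\ge2$ and $s_p\le20|\cP|$. For this prime $p\le(d-1)j_p-1<d^2$, and therefore
\[
\log d>\frac Z{2s_p}\ge\frac Z{40|\cP|}\ge\frac{Z\log(2Z)}{40\Theta}.
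\]
Again $|\log\xi-\tau Z|\le\exp(-Z/\Theta)$.

\subsection{Completion}\label{sec:abc}

In both cases, Proposition~\ref{prop:dioph} and \eqref{eq:cofactor} give
\[
Z^{c_1/\log\log Z}\le\hgt(\xi)\le2\log\lambda+O\bigl((\log\log Z)^3\bigr).
\]
Since $Z=\log n+O(1)$, this proves Theorem~\ref{thm:main}. \qed

\medskip\noindent\textbf{Remark.}
The $abc$ conjecture would give $\lambda\ge n^{1/600}$ for all nontrivial triples with $n$ large. Indeed, two localized powers with exponents at least $5$ would give an $abc$ triple of size about $z$ with radical at most $z^{9/10+o(1)}$. So at most one exponent would exceed $4$. Then $T_1<1$ would be $a/12$ or $a/12+1/s$ with integers $a,s$, whence $T_1\le1-1/288$. The bound would follow from \eqref{eq:cofactor} and \eqref{eq:mass}.

\section{No two integral zeros for a fixed radius}\label{sec:fixed}

Fix $e\ge3$. By Lemma~\ref{lem:cover} and $\binom wi\ge(w/i)^i$, it suffices to prove the first assertion of Theorem~\ref{thm:fixed}. Suppose it fails. Then there is an infinite sequence of integer points $(w,\delta,h_1,h_2)$, with $w>e$ and $w+\delta\to\infty$, in which $h_1,h_2$ are distinct integral zeros, in either order. We pass to subsequences freely. Implied constants may depend on $e$ and on the sequence.

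\subsection{Exclusion of large $\delta$}

\begin{lemma}\label{lem:ratio}
Along the sequence, $\delta/w\to0$.
\end{lemma}

\begin{proof}
Otherwise we may assume $\delta/w\to\kappa\in(0,\infty]$. By Lemma~\ref{lem:largest}, $h_1$ and $h_2$ are bounded, so we may take them constant. Let $h$ be either one. If $\kappa=\infty$, the term $t=\min\{e,h\}$ dominates \eqref{eq:hyper}, and $\Psi(h)\ne0$. So $\kappa$ is finite.

Put $g(x)=\sum_t\binom et\binom htx^t$ and $\vartheta=x\,\frac{d}{dx}$. At $x=-\delta/w$, expanding \eqref{eq:hyper} gives
\begin{equation}\label{eq:expand}
0=g+\frac h\delta\,\vartheta g+\frac12\Bigl(\frac1\delta+\frac1w\Bigr)(\vartheta^2g+\vartheta g)+O(w^{-2}).
\end{equation}
Hence $g(-\kappa)=0$. The polynomial $g$ satisfies $\vartheta^2g=x(\vartheta-e)(\vartheta-h)g$, an equation with no singularity at $-\kappa$. So at $x=-\kappa$ we have $\vartheta g\ne0$ and $(1+\kappa)\vartheta^2g=\kappa(e+h)\vartheta g$. Linearizing \eqref{eq:expand} at $-\kappa$ now yields
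\[
\delta-\kappa w\longrightarrow-h-\frac{\kappa(e+h)}2-\frac{1+\kappa}2 .
\]
The limit is strictly decreasing in $h$. Thus $h_1=h_2$, a contradiction.
\end{proof}

\subsection{The surface of two zeros}

Write $\Psi(h)=P(y(h))$, where $P$ has coefficients in $\Q[w,\delta]$, and put $y_i=y(h_i)$, $u=1/w$ and $v=\delta/w$. By \eqref{eq:Lloyd}, $w^{-e}P(w\psi)$ is a polynomial in $\psi,u,v$ with constant leading coefficient in $\psi$. At $u=v=0$ it is a multiple of the Laguerre polynomial, whose zeros we call $x_1,\dots,x_e$. By the implicit function theorem, its zeros near $u=v=0$ are convergent power series $\psi_i(u,v)$ with coefficients in $\Q(x_i)$ and $\psi_i(0,0)=x_i$. After renumbering the $x_i$, our points satisfy
\begin{equation}\label{eq:ypsi}
y_i=w\,\psi_i(u,v)\qquad(i=1,2).
\end{equation}

Now regard $w,\delta,h_1,h_2$ as variables, and let $\mathcal R$ be the quotient of $\Q[w,\delta,h_1,h_2]$ by $P(y_1)$ and $(P(y_1)-P(y_2))/(y_1-y_2)$. Elements of $\mathcal R$ can be evaluated at our points. The ring $\mathcal R$ is free over $\Q[w,\delta]$, with basis $h_1^ih_2^j$ for $i<2e$ and $j<2e-2$.

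\begin{lemma}\label{lem:domain}
The ring $\mathcal R$ is an integral domain of dimension two.
\end{lemma}

\begin{proof}
It suffices to realize $h_1,h_2$ in a field so that they generate an extension of $\Q(w,\delta)$ of degree at least $4e(e-1)$. Define $y_1,y_2$ by \eqref{eq:ypsi} in the fraction field of $\overline\Q[[u,v]]$. The absolute Galois group of $\Q$ acts on coefficients, fixes $\Q(w,\delta)$, and permutes the $\psi_i$ as it permutes the $x_i$. By Proposition~\ref{prop:Schur}, $y_1,y_2$ generate an extension of degree at least $e(e-1)$.

The equation $y(h_i)=y_i$ has discriminant $w^2\pi_i$, where $\pi_i=(u+v)^2+4u\psi_i$. Each $\pi_i$ has a nonzero linear part, so it is prime in $\overline\Q[[u,v]]$. The two are not associates, because $\pi_1-\pi_2$ is a unit times $u$, and $u\nmid\pi_1$. Hence adjoining $h_1,h_2$ multiplies the degree by $4$.
\end{proof}

The next lemma follows the method of Corvaja and Zannier \cite{CZ} for integral points on surfaces.

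\begin{lemma}\label{lem:CZ}
Let $\alpha,\beta,g>0$ satisfy $\alpha\beta g>9/4$. Suppose that real numbers $U\to\infty$ and $X,Y$ are attached to our points, with $|X|\le U^{-\alpha}$ and $|Y|\le U^{-\beta}$. Suppose also that for every large integer $D$ there are $N\ge(g/2-o(1))D^2$ linearly independent elements of $\mathcal R$, including $1$, with the following property. At our points, each takes integer values and equals $U^D$ times a fixed convergent power series in $X,Y$ with algebraic coefficients. Then some nonzero element of $\mathcal R$ vanishes at infinitely many of our points.
\end{lemma}

\begin{proof}
Order the monomials $X^aY^b$ by the weight $\alpha a+\beta b$. At most $(t+\alpha+\beta)^2/(2\alpha\beta)$ of them have weight at most $t$. So the $j$th has weight at least $\sqrt{2\alpha\beta j}-\alpha-\beta$.

By linear algebra there are independent $\overline\Q$-linear combinations $F_1,\dots,F_N$ of the given elements such that the series of $F_j$ contains none of the first $j-1$ monomials. At our points, $\prod_j|F_j|\ll_DU^E$, where
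\[
E\le ND-\tfrac23\sqrt{2\alpha\beta}\,N^{3/2}+(\alpha+\beta)N
\le ND\Bigl(1-\tfrac23\sqrt{\alpha\beta g}+o(1)\Bigr).
\]
Fix $D$ with $E\le-1$. The vector of values of the $N$ given elements is integral and nonzero, and has norm $O_D(U^D)$. By Proposition~\ref{prop:subspace}, infinitely many of these vectors lie in one rational hyperplane.
\end{proof}

\subsection{Three ranges and completion}

We may assume that all our points lie in one of the following ranges. We verify the hypotheses of Lemma~\ref{lem:CZ} in each.

\medskip\noindent\emph{Range I: $\delta\le w^{3/5}$.}
Take $U=w$, $(X,Y)=(u,v)$ and $(\alpha,\beta)=(1,2/5)$. Use the elements
\[
w^a\delta^by_1^iy_2^j\qquad(a+b\le D-2e,\ i<e,\ j<e-1).
\]
They are linearly independent and have the required form by \eqref{eq:ypsi}. Here $g=e(e-1)\ge6$, so $\alpha\beta g\ge12/5$.

\medskip
In the other two ranges, put $X=\delta/w$ and $Y=w/\delta^2$. Both tend to $0$, and
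\begin{equation}\label{eq:param}
\delta=\frac1{XY},\qquad w=\delta^2Y,\qquad h_i=\frac{\phi_i}X=\delta Y\phi_i .
\end{equation}
By \eqref{eq:ypsi}, $\phi_i$ is the positive solution of
\[
\phi_i+Y\phi_i^2+XY\phi_i=\psi_i(X^2Y,X).
\]
It is a convergent power series in $X,Y$ with algebraic coefficients, and $\phi_i(0,Y)=x_i-x_i^2Y+O(Y^2)$.

\medskip\noindent\emph{Range II: $w^{3/5}<\delta<w^{7/9}$.}
Take $U=\delta$. Then $X=U^{-\theta}$ and $Y=U^{-(1-\theta)}$ with $2/7<\theta<2/3$. We may assume that $\theta$ converges. As $\theta(1-\theta)\ge10/49$, we can choose admissible $\alpha,\beta$ with $\alpha\beta\ge1/5$. Use the elements
\[
w^a\delta^bh_1^ih_2^j\qquad(2a+b\le D-4e,\ i<2e,\ j<2e-2).
\]
They have the required form by \eqref{eq:param}. Here $g=2e(e-1)\ge12$, so $\alpha\beta g\ge12/5$.

\medskip\noindent\emph{Range III: $\delta\ge w^{7/9}$.}
Take $U=1/X\le w^{2/9}$. Since $Y\le w^{-5/9}$, we may take $(\alpha,\beta)=(1,5/2)$. Use the elements $h_1^ih_2^j$ with $i+j\le D$. They are linearly independent in $\mathcal R$. Indeed, substituting \eqref{eq:param} into a relation would make its top homogeneous part vanish at $(\phi_1(0,Y),\phi_2(0,Y))$, whereas $\phi_1(0,Y)/\phi_2(0,Y)$ is nonconstant. Here $g=1$, so $\alpha\beta g=5/2$.

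\medskip
By Lemmas~\ref{lem:domain} and~\ref{lem:CZ}, infinitely many of our points lie on one geometrically irreducible curve. This curve is defined over $\Q$, since rational points are dense in it. On its smooth projective model, our points accumulate at a pole of $w$. By \eqref{eq:ypsi}, the rational function $y_1/w$ takes the value $x_1$ there. The Galois conjugates of this pole are again poles of $w$, and at them $y_1/w$ takes all the values $x_1,\dots,x_e$. So the curve has at least $e\ge3$ places at infinity, contradicting Proposition~\ref{prop:Siegel}. This proves Theorem~\ref{thm:fixed}. \qed

\end{document}
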